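# A short proof of Zhang's lower bound on the Lyapunov exponent for monotone potentials over the doubling map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the Schrödinger cocycle over the doubling map with potential $\lambda v$, where $|v'|\ge c>0$ on $(0,1)$, has Lyapunov exponent greater than $\log\lambda-C_0(v)$ at every energy. We give a self-contained proof, less than a page long, that uses only calculus. It treats all couplings and energies at once and gives the explicit bound $\log(c\lambda/4e)$. Two short supplements determine the exponent up to $O(1/\lambda)$ and remove the smoothness and continuity assumptions on $v$.

## 1. Introduction

Let $v:\mathbb R\to\mathbb R$ be bounded, measurable and $1$-periodic. For $\lambda>0$ and $E\in\mathbb R$, put

$$
A(x)=\begin{pmatrix}E-\lambda v(x)&-1\\1&0\end{pmatrix},\qquad A_n(x)=A(2^{n-1}x)\cdots A(2x)A(x).
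$$

These are the transfer matrices of the operator $(Hu)_n=u_{n+1}+u_{n-1}+\lambda v(2^nx)u_n$. The Lyapunov exponent is

$$
L(E;\lambda)=\lim_{n\to\infty}\frac1n\int_0^1\log\|A_n(x)\|\,dx .
$$

By subadditivity, the limit exists and equals the infimum over $n\ge1$.

**Theorem 1.** *Suppose that $v$ is $C^1$ on $(0,1)$ and that $|v'|\ge c>0$ there. Then*

$$
L(E;\lambda)\ \ge\ \log\frac{c\lambda}{4e}\qquad\text{for all }\lambda>0\text{ and }E\in\mathbb R .
$$

This contains the main theorem of Zhang [12]. That theorem assumes in addition that $v'$ is bounded, and asserts that $L(E;\lambda)>\log\lambda-C_0$ for all $\lambda>0$ and $E\in\mathbb R$, with an unspecified $C_0=C_0(v)>0$. By Theorem 1, any $C_0>\max\{0,\log(4e/c)\}$ works.

### Previous results

For trigonometric polynomials, a bound $\log\lambda-C$ follows from Herman's subharmonicity argument [8]. Damanik and Killip [7] proved that $L>0$ at almost every energy for every bounded nonconstant $v$. Damanik [6, Problems 5 and 6] asked for a class of potentials with $\inf_E L\gtrsim\log\lambda$, and suggested adapting a method of Young [11]. Zhang [12] did this by putting the cocycle in polar form.

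Chiem extended Zhang's theorem to the cat map [4]. In 2026 he extended it to continuous monotone anti-Hölder potentials over expanding maps, toral maps and subshifts [5]. Peng, Wang and Piao [10] use Zhang's estimates to study localization. All three papers keep the polar decomposition, and I know of no earlier proof of Zhang's theorem that avoids it.

Without monotonicity, Bjerklöv [3] obtained $L>\frac14\log\lambda$ for a large class of potentials over $x\mapsto bx$, when $\lambda$ is large and $b\ge\lambda^3$. Avila, Damanik and Zhang [1] showed that, for nonconstant Hölder potentials, $L$ vanishes at most on a discrete set of energies.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It keeps the idea of Young and Zhang of balancing a slope of order $2^n$ against about $2^n$ branches. It applies this idea to the ratio of consecutive values of the Dirichlet solution, instead of a polar angle. The slope bound then follows from an exact identity, and the branch count follows from the slope bound. Section 3 lists the steps of the earlier proofs that disappear.

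The ratio (the Riccati variable) and the Wronskian identity used below are classical tools of Sturm oscillation theory.

To my knowledge, the explicit constant in Theorem 1 and the following two supplements are also new. Neither supplement is needed for Theorem 1.

- **Theorem 2** gives $|L(E;\lambda)-\int_0^1\log|E-\lambda v|\,dx|\le 4\pi/(c\lambda)$ for all $E$ and $\lambda$.
- **Theorem 3** gives $L\ge\log\lambda-C$ over every map $x\mapsto bx$, for monotone and possibly discontinuous $v$ whose distribution satisfies a Dini condition.

## 2. Proof of Theorem 1

Put $w=E-\lambda v$ and $\gamma=c\lambda$. On $(0,1)$ the derivative $w'$ has constant sign, and $|w'|\ge\gamma$. Define functions of $x$ by

$$
u_{-1}=0,\qquad u_0=1,\qquad u_{n+1}=w(2^nx)\,u_n-u_{n-1},\qquad r_n=\frac{u_{n+1}}{u_n}. \tag{1}
$$

The first column of $A_n$ is $(u_n,u_{n-1})^{T}$. Hence $\|A_n\|\ge|u_n|$. Since $\det A_{n+1}=1$, the functions $u_n$ and $u_{n+1}$ have no common zero.

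Let $D_n=2^{-n}\mathbb Z$, and let $Z_n$ be the set of zeros of $u_n$ in $(0,1)\setminus D_n$. Call the components of $(0,1)\setminus(D_n\cup Z_n)$ the *branches* of $r_n$.

**Step 1: on each branch, $|r_n'|\ge2^n\gamma$.** Off $D_n$, the functions $u_0,\dots,u_{n+1}$ are $C^1$. Differentiating the recursion gives, for $0\le j\le n$,

$$
(u_{j+1}'u_j-u_{j+1}u_j')-(u_j'u_{j-1}-u_ju_{j-1}')=2^jw'(2^jx)\,u_j^2 .
$$

Sum over $j$ and divide by $u_n^2$:

$$
r_n'=\sum_{j=0}^n2^jw'(2^jx)\,\frac{u_j^2}{u_n^2}. \tag{2}
$$

No two terms have opposite signs, and the last term has modulus at least $2^n\gamma$.

**Step 2: there are fewer than $2^{n+1}$ branches.** The number of branches of $r_n$ is $2^n+\#Z_n$. A point of $Z_{n+1}$ lies in neither $D_n$ nor $Z_n$, so it is a zero of $r_n$ on a branch. By Step 1, each branch contains at most one such zero. Therefore

$$
\#Z_{n+1}\le2^n+\#Z_n .
$$

Since $Z_0$ is empty, induction gives $\#Z_n<2^n$, as required.

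**Step 3: integration.** By Step 1, the part of a branch where $|r_n|\le t$ has length at most $2t/(2^n\gamma)$. By Step 2,

$$
\operatorname{Leb}\{x\in(0,1):|r_n(x)|\le t\}\le\frac{4t}{\gamma}\qquad(t>0). \tag{3}
$$

Consequently

$$
\int_0^1\log^+\frac{\gamma}{4|r_n|}\,dx=\int_0^\infty\operatorname{Leb}\Big\{|r_n|<\frac\gamma4e^{-s}\Big\}\,ds\le\int_0^\infty e^{-s}\,ds=1,
$$

so $\int_0^1\log|r_n|\,dx\ge\log(\gamma/4)-1$. Outside a finite set we have $u_n=r_0r_1\cdots r_{n-1}$. Hence, for every $n\ge1$,

$$
\frac1n\int_0^1\log\|A_n\|\,dx\ \ge\ \frac1n\sum_{j=0}^{n-1}\int_0^1\log|r_j|\,dx\ \ge\ \log\frac{\gamma}{4e}. \tag{4}
$$

This proves Theorem 1. ∎

## 3. Comparison with the earlier proofs

The table refers to the 2016 arXiv version of [12].

| Step in [12] | In Section 2 |
|---|---|
| Reduce to large $\lambda$ and to $E/\lambda$ in a compact interval. | Not needed. |
| Conjugate the cocycle and compute its polar decomposition (Appendix A). | Not needed. |
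| Replace the polar form by its leading form as $\lambda\to\infty$, using stability of the argument under $C^1$ perturbation. | Not needed. |
| Bound the derivative of an angle by induction, in two regimes separated at scale $\lambda^{-3/2}$ (Lemma 1). | The identity (2). |
| Count critical angles by comparing the images of two angle functions on each dyadic interval (Lemma 2). | A strictly monotone function has at most one zero. |
| Apply Oseledets' theorem, and sum over dyadic neighbourhoods of the critical angle. | One integral and a telescoping product. |

The saving has one source. In polar form the stretching factor depends on $x$. Its derivative contributes a term that has no definite sign and can be as large as the main term, and a large coupling is used to control it. For the ratios, the recursion (1) reads

$$
r_n=w(2^nx)-\frac1{r_{n-1}}. \tag{5}
$$

The map $r\mapsto-1/r$ preserves orientation and does not depend on $x$, so no competing term arises.

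Chiem's proof [5] follows the same sequence of steps as Zhang's. It replaces the derivative estimate by a finite-difference estimate, again for large $\lambda$ and again with separate expanding and contracting regions. Section 5 shows that, on the circle, these devices are unnecessary for nonsmooth potentials too.

## 4. The exponent up to $O(1/\lambda)$

**Theorem 2.** *Under the hypotheses of Theorem 1, for all $\lambda>0$ and $E\in\mathbb R$,*

$$
-\frac{4\pi}{c\lambda}\ \le\ L(E;\lambda)-\int_0^1\log|E-\lambda v(x)|\,dx\ \le\ \frac{2\pi}{c\lambda}.
$$

*Proof.* Let

$$
\psi(s)=\log(1+s^{-2})=\int_{|s|}^\infty\frac{2\,dt}{t(1+t^2)} .
$$

If a function $f$ on $(0,1)$ satisfies $\operatorname{Leb}\{|f|\le t\}\le Kt$ for all $t>0$, then Tonelli's theorem gives $\int_0^1\psi(f)\,dx\le\pi K$. We may take $K=2/\gamma$ for $f=w$. By (3), we may take $K=4/\gamma$ for $f=r_n$.

For the upper bound, $\|A\|^2\le w^2+2\le w^2(1+w^{-2})^2$. Hence

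$$
L\le\int_0^1\log\|A\|\,dx\le\int_0^1\big(\log|w|+\psi(w)\big)\,dx\le\int_0^1\log|w|\,dx+\frac{2\pi}\gamma .
$$

For the lower bound, let $n\ge1$. By (5) and the Cauchy–Schwarz inequality, $w(2^nx)^2\le(r_n^2+1)(1+r_{n-1}^{-2})$ almost everywhere. Equivalently,

$$
\log|r_n|\ge\log|w(2^nx)|-\tfrac12\psi(r_n)-\tfrac12\psi(r_{n-1}).
$$

Integrating, and using the periodicity of $w$, we get

$$
\int_0^1\log|r_n|\,dx\ge\int_0^1\log|w|\,dx-\frac{4\pi}\gamma .
$$

This also holds for $n=0$, because $r_0=w$. The first inequality in (4) completes the proof. ∎

In particular,

$$
\inf_{E\in\mathbb R}L(E;\lambda)=\log\lambda+\inf_{a\in\mathbb R}\int_0^1\log|a-v(x)|\,dx+O(1/\lambda).
$$

For $v(x)=cx$ on $[0,1)$ and $E=c\lambda/2$, Theorem 2 gives $L=\log\frac{c\lambda}{2e}+O(1/\lambda)$. So the constant $4e$ in Theorem 1 cannot be replaced by any number smaller than $2e$.

Large-coupling asymptotics for independent random potentials go back to Avron, Craig and Simon [2]. Lower bounds of the type $\log\frac{\lambda}{2e}$ for monotone potentials over irrational rotations are due to Jitomirskaya and Kachkovskiy [9], who use the density of states and the Thouless formula.

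## 5. Monotone potentials without regularity

In this section, replace $2^nx$ by $b^nx$ in the definitions of $A_n$, $L$, $u_n$ and $r_n$, where $b\ge2$ is an integer. Let

$$
Q(s)=\sup_{a\in\mathbb R}\operatorname{Leb}\{x\in[0,1):a\le v(x)\le a+s\}\qquad(s\ge0)
$$

be the concentration function of $v$.

**Theorem 3.** *Suppose that $v$ is bounded and monotone on $[0,1)$, and that $M=\int_0^1Q(s)\,\frac{ds}{s}$ is finite. Then, for all $\lambda>0$ and $E\in\mathbb R$,*

$$
L(E;\lambda)\ge\log\frac\lambda2-\frac{b}{b-1}\,M .
$$

If $v$ is anti-Hölder, meaning that $|v(x)-v(y)|\ge h|x-y|^\alpha$ for some $h,\alpha>0$, then $Q(s)\le(s/h)^{1/\alpha}$ and $M$ is finite. Thus Theorem 3 contains Chiem's result for circle maps [5, Corollary 1], without its continuity assumption. We do not treat the other base dynamics considered in [5].

*Proof.* Replacing $w$ by $-w$ replaces $u_n$ by $(-1)^nu_n$. So we may assume that $w$ is nondecreasing on $[0,1)$.

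On the set $X_n=\{x\in[0,1):u_0u_1\cdots u_n\ne0\}$, define integer-valued functions by $k_0=0$ and, for $n\ge1$,

$$
\ell_n=k_{n-1}+\mathbf 1_{\{r_{n-1}>0\}},\qquad k_n=\ell_n+\lfloor b^nx\rfloor .
$$

Then $0\le k_n\le b+\dots+b^n$, so $k_n$ takes fewer than $\frac b{b-1}b^n$ values. Its level sets play the role of the branches.

**Claim.** *The function $k_n$ is nondecreasing on $X_n$. On each of its level sets, $\lfloor b^nx\rfloor$ is constant and $r_n(x)-w(b^nx)$ is nondecreasing.*

The claim is trivial for $n=0$. Assume it for $n-1$. Then $r_{n-1}$ is nondecreasing on each level set of $k_{n-1}$, so $\pi k_{n-1}+\arctan r_{n-1}$ is nondecreasing on $X_{n-1}$. On $X_n$ we have the identity

$$
\pi\ell_n+\arctan(-1/r_{n-1})=\pi k_{n-1}+\arctan r_{n-1}+\frac\pi2 ,
$$

so the left side is nondecreasing as well. Since $|\arctan|<\pi/2$, it follows that $\ell_n$ is nondecreasing, and that $-1/r_{n-1}=r_n-w(b^nx)$ is nondecreasing on each level set of $\ell_n$.

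Finally, $k_n$ is the sum of the nondecreasing functions $\ell_n$ and $\lfloor b^nx\rfloor$. It is therefore nondecreasing, and both summands are constant on each of its level sets. This proves the claim.

Now fix $t\ge0$, and let $S$ be the part of one level set of $k_n$ on which $|r_n|\le t$. For $x<y$ in $S$, the claim gives

$$
0\le w(b^ny)-w(b^nx)\le r_n(y)-r_n(x)\le2t .
$$

So the values $v(b^nx)$, for $x\in S$, lie in a closed interval of length $2t/\lambda$. Since $\lfloor b^nx\rfloor$ is constant on $S$, we get $\operatorname{Leb}S\le b^{-n}Q(2t/\lambda)$. Summing over the level sets yields

$$
\operatorname{Leb}\{x\in X_n:|r_n(x)|\le t\}\le\frac b{b-1}\,Q(2t/\lambda). \tag{6}
$$

Since $Q$ is nondecreasing and $M$ is finite, $Q(0)=0$. Taking $t=0$ in (6) shows that $X_n\setminus X_{n+1}$ is a null set, so every $X_n$ has full measure. As in Step 3, (6) now gives

$$
\int_0^1\log^+\frac{\lambda}{2|r_n|}\,dx\le\frac b{b-1}\int_0^\infty Q(e^{-s})\,ds=\frac b{b-1}\,M .
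$$

Since $\|A_n\|\ge|r_0\cdots r_{n-1}|$ almost everywhere, the theorem follows. ∎

## References

The references are for credit and comparison. No proof above relies on them.

1. A. Avila, D. Damanik, Z. Zhang, *Schrödinger operators with potentials generated by hyperbolic transformations: I. Positivity of the Lyapunov exponent*, Invent. Math. 231 (2023).
2. J. Avron, W. Craig, B. Simon, *Large coupling behaviour of the Lyapunov exponent for tight binding one-dimensional random systems*, J. Phys. A 16 (1983), L209–L211.
3. K. Bjerklöv, *Positive Lyapunov exponent for some Schrödinger cocycles over strongly expanding circle endomorphisms*, arXiv:1912.06063.
4. N. Chiem, *Uniform positivity of the Lyapunov exponent for $C^1$ monotone potentials generated by the cat map*, arXiv:2502.18628.
5. N. Chiem, *Uniform positivity of Lyapunov exponents for anti Hölder potentials*, arXiv:2606.10033.
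6. D. Damanik, *Lyapunov exponents and spectral analysis of ergodic Schrödinger operators: a survey of Kotani theory and its applications*, Proc. Sympos. Pure Math. 76, Amer. Math. Soc., 2007; arXiv:math-ph/0605054.
7. D. Damanik, R. Killip, *Almost everywhere positivity of the Lyapunov exponent for the doubling map*, Comm. Math. Phys. 257 (2005).
8. M. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. 58 (1983).
9. S. Jitomirskaya, I. Kachkovskiy, *All couplings localization for quasiperiodic operators with Lipschitz monotone potentials*, arXiv:1509.02226.
10. Y. Peng, C. Wang, D. Piao, *Anderson localization for Schrödinger operators with monotone potentials generated by the doubling map*, arXiv:2604.02839.
11. L.-S. Young, *Some open sets of nonuniformly hyperbolic cocycles*, Ergodic Theory Dynam. Systems 13 (1993).
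12. Z. Zhang, *Uniform positivity of the Lyapunov exponent for monotone potentials generated by the doubling map*, arXiv:1610.02137 (2016). Journal version: Comm. Math. Phys. 405 (2024), article 231.
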